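\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\mcl}[1]{\mathcal{#1}}
\newcommand{\mfk}[1]{\mathfrak{#1}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\PIset}{\boldsymbol{\Pi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\LPI}{\mathrm{LPI}}

\title{A Necessary and Sufficient Stability Test\\ for Multivariate Wave Systems using SDP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear Partial Differential Equation (PDE) on a hyper-rectangle can be rewritten as a Partial Integral Equation (PIE), and its stability can then be certified by using semidefinite programming (SDP) to search for a Partial Integral (PI) Lyapunov operator. In this paper, we ask whether this search succeeds whenever the PDE is stable. In two spatial variables it does not: we give an exponentially stable wave equation, with polynomial damping of degree six, for which no PI operator of any degree certifies a positive decay rate. We then close this gap, by allowing the Lyapunov operator to have a denominator that is a power of one fixed PI operator. We prove that the resulting SDP hierarchy recovers the exact decay rate of every system of coupled wave equations with constant speeds, arbitrary polynomial lower-order terms, and Dirichlet or Neumann conditions, in any number of spatial variables. No sign, symmetry or smallness condition is placed on the coupling. The proof combines a Positivstellensatz for multivariate PI operators with a converse Lyapunov theorem. Finally, we show that no fixed power of the denominator suffices.
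\end{abstract}

\section{Introduction}

Wave equations in several spatial variables describe membranes, acoustic cavities and many coupled structures, and a basic question about any such model is how fast its energy decays. For a linear ordinary differential equation, this question has a complete computational answer. The Lyapunov matrix inequality is feasible for every rate below the true one, and for no rate above it. One would like a test with the same properties for PDEs. We first review what is available for wave equations.

\subsection{Methods of Stability Analysis for Wave Equations}

In more than one spatial variable, eigenvalues can be misleading. Renardy~\cite{renardy} gave a wave equation on the 2-torus, with a first-order term, whose solutions grow faster than its spectrum predicts. The missing information is carried by rays. For nonnegative scalar damping, exponential stability is governed by the Geometric Control Condition (GCC) that every ray meets the damped region~\cite{rauch,blr}. Lebeau~\cite{lebeau} expressed the best decay rate through the spectrum and the long-time averages of the damping along rays, and Klein~\cite{klein} extended this formula to matrix damping on closed manifolds. These results involve infinitely many eigenvalues and infinitely long rays, and do not provide a finite certificate.

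Lyapunov methods aim at such certificates. Every exponentially stable semigroup on a Hilbert space has a Lyapunov operator~\cite{datko}, but that operator has no finite description in general. In practice, one adds to the energy a few terms built from a vector field, known as multipliers. Miller~\cite{miller} showed that, for boundary observation, first-order differential multipliers cannot reach the GCC. Multipliers with a general dependence on the direction of propagation go back to Morawetz, Ralston and Strauss~\cite{mrs}. More recently, Coron~\cite{coron} constructed an explicit strict Lyapunov function for the locally damped string, and asked for one on the 2-torus under the GCC. Necessary and sufficient matrix inequality tests are known for some univariate problems, such as delay systems~\cite{bajodek}.

\subsection{The PIE Stability Test and Its Converse}

The PIE framework~\cite{peet21} automates the search for a Lyapunov functional. It was extended to PDEs on a hyper-rectangle by Jagt and Peet~\cite{jp}, who write the PDE as $\partial_t\mcl Tv=\mcl Av$ with PI operators $\mcl T,\mcl A$. They certify the decay rate $k$ by finding a PI operator $\mcl P$ and $\epsilon>0$ that satisfy the Linear PI Inequality (LPI)
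\begin{equation}\label{eq:JP}
\mcl P^*\mcl T=\mcl T^*\mcl P\succeq\epsilon^2\mcl T^*\mcl T,\qquad
\mcl P^*\mcl A+\mcl A^*\mcl P\preceq-2k\mcl P^*\mcl T .
\end{equation}
For 2D heat and wave equations with constant coefficients, the rates they compute are very close to the true ones. However, \eqref{eq:JP} is only proved to be sufficient, as are the later conditions in~\cite{peet26}. There are two possible sources of conservatism. A stable PDE may have no PI Lyapunov operator, and a positive PI operator may have no sum-of-squares representation that SDP can find.

We show that the first obstruction really occurs, and that for wave systems a single device removes both. This device is a denominator $\mcl L^m$, where $\mcl L$ is a fixed PI operator. The resulting test involves only PI operators, and is exact as $m\to\infty$. We are not aware of an earlier necessary and sufficient SDP test for a class of hyperbolic systems with variable coefficients in more than one variable.

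Several ingredients have precedents. Uniform denominators appear in the work of Reznick~\cite{reznick} on positive forms and of Schm\"udgen~\cite{schmudgen} on the Weyl algebra. Treating the acceleration as a free variable is the descriptor method~\cite{fridman}. Our counterexample is in the spirit of~\cite{miller}, but concerns interior damping and must exclude nonlocal functionals as well.

\section{Notation}

Let $\Omega:=\prod_{i=1}^N[0,L_i]$. The \emph{$i$-faces} of $\Omega$ are the sets $s_i=0$ and $s_i=L_i$. Put $g_0:=1$ and $g_i:=s_i(L_i-s_i)$. We write $\partial_i:=\partial_{s_i}$, $D^\alpha:=\prod_i\partial_i^{\alpha_i}$, $\ee_i$ for the $i$th unit multi-index, and $\Sph$ for the unit sphere of $\R^N$.

Functions and polynomials may be complex-valued. A \emph{form} $F(u,u')$ is sesquilinear, linear in $u$, and bounded unless stated otherwise. We put $F(u):=F(u,u)$. A Hermitian form is \emph{coercive} if $F(u)\ge\epsilon\|u\|^2$ for some $\epsilon>0$. A form is \emph{compact} if it is represented by a compact operator.

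\subsection{Sobolev Spaces with Reflecting Boundary Conditions}

Assign to each face either the Dirichlet or the Neumann condition, and let $\Lambda:=I-\Delta$ with these conditions. This operator has an orthonormal eigenbasis $e_\xi$ of products of sines and cosines, with frequencies $\xi_i\ge0$ and eigenvalues $\lambda_\xi^2:=1+|\xi|^2$. Let $W^r$ be the domain of $\Lambda^{r/2}$, and $W^\infty:=\bigcap_rW^r$. By Parseval's identity, for integer $r\ge 0$,
\begin{equation}\label{eq:parseval}
\|w\|_{W^r}^2:=\|\Lambda^{r/2}w\|^2=\sum_{|\alpha|\le r}n_\alpha\|D^\alpha w\|^2,
\end{equation}
where $n_\alpha\ge1$ is the coefficient of $\xi^{2\alpha}$ in $(1+|\xi|^2)^r$.

\begin{defn}
A polynomial $h$ \textbf{matches} the multi-index $\kappa$ if $h$ is divisible by $g_i$ for every $i$ such that $\kappa_i$ is odd.
\end{defn}

Elements of $W^\infty$ extend smoothly by odd reflection across Dirichlet faces and even reflection across Neumann faces. Hence, for $w,w'\in W^\infty$, the product $D^\alpha w\,\overline{D^\beta w'}$ vanishes on the $i$-faces when $\alpha_i+\beta_i$ is odd. This gives the following rule.
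\begin{itemize}
\item[(IP)] If $h$ matches $\alpha+\beta$, then any one derivative in $\int_\Omega hD^\alpha w\,\overline{D^\beta w'}$ can be integrated by parts without boundary terms.
\end{itemize}
Indeed, when $\partial_i$ is moved, either $h$ or the remaining product vanishes on the $i$-faces.

\subsection{PI Operators and Sums of Squares}

A univariate PI operator is a polynomial multiplier plus an integral operator whose kernel is polynomial on each side of the diagonal. We denote by $\PIset_N$ the matrices of operators on $L_2[\Omega]$ whose entries are sums of products of univariate PI operators. This class is closed under sums, products and adjoints~\cite{jp}, and its elements map polynomials to polynomials. Let $J_iv:=\int_0^{s_i}v$, and let $\mathsf A_i$ denote averaging over $s_i$.

Let $\mcl T_i$ be the inverse of $\partial_i^2$ with the conditions of the $i$-faces. If both conditions are Neumann, let $\mcl T_i$ be the inverse of $\partial_i^2-\mathsf A_i$ instead. In each case, $\mcl T_i$ is $J_i^2$ plus an operator with polynomial kernel. Define
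\[
\mcl T:=\mcl T_1\cdots\mcl T_N,\qquad \mcl L:=\Lambda\mcl T,\qquad \mcl S_m:=\mcl T\mcl L^m=\Lambda^m\mcl T^{m+1}.
\]
These are PI operators, and $D^\alpha\mcl T^m\in\PIset_N$ whenever all $\alpha_i\le2m$. All three are diagonal in the basis $e_\xi$, with nonzero real eigenvalues, and they act componentwise on vectors.

Let $\Sigma$ be the cone of finite sums of operators $\mcl Z^*g_i\mcl Z$ with $\mcl Z\in\PIset_N$ and $0\le i\le N$. If the degree of the $\mcl Z$ is bounded by $d$, membership in $\Sigma$ is a semidefinite constraint. It is the parameterization of~\cite{jp}, with the weights $g_i$ added.

The cone $\Sigma$ is closed under $\mcl Q\mapsto\mcl Z^*\mcl Q\mcl Z$ and contains every orthogonal projection in $\PIset_N$. Consequently, the following inequalities hold with a difference in $\Sigma$:
\[
\pm2\re\ip{\mcl Zv}{\mcl Z'v}\le t\|\mcl Zv\|^2+t^{-1}\|\mcl Z'v\|^2,\qquad
|\ip vh|^2\le\|h\|^2\|v\|^2,
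\]
for $t>0$ and polynomial $h$. We refer to them as Young and Cauchy--Schwarz. We also use the following result.

\begin{thm}[Scherer and Hol~\cite{scherer}]\label{thm:SH}
Let $\rho_0=1,\rho_1,\dots,\rho_p$ be real polynomials in $x$ such that, for some constant $K$, $K-|x|^2$ is a combination of the $\rho_j$ with sum-of-squares coefficients. Then every Hermitian polynomial matrix that is positive definite on $\{x\mid\rho_j(x)\ge0\ \forall j\}$ is a finite sum of terms $\rho_j\,q^*q$ with polynomial rows $q$.
\end{thm}

The Hermitian case follows from the real symmetric one by the usual real embedding. Since $L_i^2-s_i^2=(L_i-s_i)^2+2g_i$, every polynomial matrix that is positive definite on $\Omega$ belongs to $\Sigma$.

\section{Problem Definition and Organization}

Consider $n$ coupled wave equations on $\Omega$,
\begin{equation}\label{eq:PDE}
\phi_{tt}=C^2\Delta\phi+A_0(s)\phi_t+\sum_{i=1}^NA_i(s)\partial_i\phi+A_{N+1}(s)\phi,
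\end{equation}
where $C=\operatorname{diag}(c_1,\dots,c_n)\succ0$ is constant and the $A_j$ are arbitrary real polynomial matrices. Every component satisfies the boundary conditions assigned to the faces. Constant scalar Robin conditions are also covered. The substitution $\phi=e^{h}\tilde\phi$, with $h$ a suitable sum of univariate quadratics, turns them into Neumann conditions and preserves the form~\eqref{eq:PDE}.

The state $u=(u_1,u_2):=(C\phi,\phi_t)$ lies in the energy space $X:=(W^1)^n\times L_2^n$. Writing $\iota f:=(0,f)$, it satisfies $\dot u=\sH u:=\sH_0u+\iota\sB u$, where
\[
\sH_0u:=(Cu_2,\,-C\Lambda u_1),\qquad
\sB u:=B_0u_2+\sum_{i=1}^NB_i\partial_iu_1+B_{N+1}u_1,
\]
for polynomial matrices $B_j$ determined by $C$ and the $A_j$. The operator $\sH_0$ is skew-adjoint on $X$, and $\sB:X\to L_2^n$ is bounded. Thus $\sH$ generates a group $S(t)$. Our goal is to compute its decay rate,
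\[
k_\star:=\sup\Bigl\{k\in\R\Bigm|\sup_{t\ge0}e^{kt}\|S(t)\|<\infty\Bigr\}.
\]
The PDE is exponentially stable if $k_\star>0$. Since $\mcl T:L_2^{2n}\to X$ is bounded, this implies the PIE to PDE stability bound considered in~\cite{jp}.

\begin{example}\label{ex:main}
The class~\eqref{eq:PDE} contains the damped wave equation
\begin{equation}\label{eq:damped}
\phi_{tt}=\Delta\phi-a\phi_t\ \text{ on }[0,1]^2,\qquad\phi=0\ \text{ on the boundary}.
\end{equation}
Of particular interest to us is the damping
\[
a_0(x,y):=(x-2y)^2(x+2y-1)^2(3x+2y-2)^2 .
\]
It vanishes on the three lines that join $(\frac12,\frac14)$ to the corners $(0,0)$, $(1,0)$ and $(0,1)$.
\end{example}

\subsection{A Hierarchy of LPIs}

We seek a Lyapunov functional of the form $V(u)=\ip{\mcl Pv}{v}$ for $u=\mcl S_mv$. In terms of the fundamental state $\mcl T^{-1}u$ of~\cite{jp}, the Lyapunov operator is the fraction $\mcl L^{-m}\mcl P\mcl L^{-m}$. To avoid inverting $\mcl L$, we replace $\sB u$ by a free variable $f$ and penalize $f-\sB u$. Define the PI operators
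\begin{gather*}
\mcl E_m:=\operatorname{diag}(\mcl S_m\Lambda\mcl S_m,\ \mcl S_m^2),\qquad
\mcl G:=\begin{bmatrix}\mcl T&0\end{bmatrix},\qquad
\mcl H:=\begin{bmatrix}\sH_0\mcl T&\iota\mcl T\end{bmatrix},\\
\mcl K_m:=\begin{bmatrix}-\sB\mcl S_m\mcl T&\mcl S_m\mcl T\end{bmatrix},
\end{gather*}
where the last three act on pairs $(y,z)\in L_2^{2n}\times L_2^n$.

\begin{defn}
For $m\ge0$ and $k\in\R$, $\LPI(m,k)$ is the problem of finding a real $\mcl P=\mcl P^*\in\PIset_N$ and $\gamma>0$ such that
\begin{gather*}
\mcl P-\mcl E_m\in\Sigma,\qquad\gamma\mcl E_m-\mcl P\in\Sigma,\\
\gamma\mcl K_m^*\mcl K_m-\mcl G^*\mcl P\mcl H-\mcl H^*\mcl P\mcl G-2k\,\mcl G^*\mcl P\mcl G\in\Sigma .
\end{gather*}
Bounding all degrees by $d$ gives an SDP. We let $k_{m,d}$ be the supremum of the $k$ for which this SDP is feasible.
\end{defn}

Our main result is that this hierarchy is exact.

\begin{thm}\label{thm:main}
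For every $N$ and every PDE of the form~\eqref{eq:PDE}, the following hold.
\begin{enumerate}
\item If $\LPI(m,k)$ is feasible, then $\|S(t)\|\le\sqrt\gamma\,e^{-kt}$ for $t\ge0$. This remains true if ``$\in\Sigma$'' is weakened to ``$\succeq0$''.
\item If $k<k_\star$, then $\LPI(m,k)$ is feasible for all sufficiently large $m$.
\end{enumerate}
Hence $\sup_{m,d}k_{m,d}=k_\star$, and the PDE is exponentially stable if and only if one of these SDPs is feasible for some $k>0$.
\end{thm}

The denominator cannot be dropped, nor can its power be bounded. In the next theorem, \eqref{eq:JP} is applied to the state $(\phi,\phi_t)$ with $\mcl A=\sH\mcl T$, as in~\cite{jp}.

\begin{thm}\label{thm:negative}
Consider the damped wave equation~\eqref{eq:damped}.
\begin{enumerate}
\item Let $a=a_0+\eta$ with $\eta\in\R$. If~\eqref{eq:JP} has a solution $\mcl P\in\PIset_2$, then $k\le\eta/2$. However, there is $k_0>0$ such that $k_\star\ge k_0$ for all sufficiently small $|\eta|$.
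\item For every $m$, there is a polynomial $a\ge0$ with $k_\star>0$ for which $\LPI(m,k)$ is infeasible for all $k>0$, even with ``$\succeq0$'' in place of ``$\in\Sigma$''.
\end{enumerate}
\end{thm}

In particular, for small $\eta<0$ the PDE is exponentially stable, while~\eqref{eq:JP} is infeasible even for $k=0$.

\subsection{Overview of the Proofs}

In Section~\ref{sec:psatz}, we introduce a space $\mfk F$ of forms and prove that every coercive element has a certificate in $\Sigma$. In Section~\ref{sec:converse}, we show that a stable system has a strict Lyapunov functional in $\mfk F$, provided that its first-order terms are tangent to the boundary. In Section~\ref{sec:exact}, we remove this proviso and prove Thm.~\ref{thm:main}. Thm.~\ref{thm:negative} is proved in Section~\ref{sec:examples}. Three auxiliary lemmas are proved in the appendices.

\section{A Positivstellensatz for Multivariate PI Operators}\label{sec:psatz}

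For $N\ge2$, the operators in $\LPI(m,k)$ are not coercive on $L_2$. They are coercive only relative to the energy of $\mcl S_mv$. We therefore work with forms on a space $Y:=\prod_{l=1}^\nu W^{r_l}$, where $r_l\in\{0,1\}$. We will later take $Y=X$ and $Y=X\times L_2^n$.

\subsection{A Class of Forms and Their Symbols}

For a given \emph{level} $m$ and $|\alpha|\le2m+r_l$, define $R_l^\alpha u:=D^\alpha\Lambda^{-m}u_l$. This operator is bounded from $Y$ to $L_2$. We call it \emph{leading} if $|\alpha|=2m+r_l$. Otherwise it is compact. Note that $R_l^\alpha\mcl S_m\in\PIset_N$, and that by~\eqref{eq:parseval},
\begin{equation}\label{eq:norm}
\|u\|_Y^2=\sum_{l,\alpha}n_{l,\alpha}\|R_l^\alpha u\|^2,\qquad n_{l,\alpha}\ge1 .
\end{equation}

\begin{defn}
A \textbf{moment} of level $m$ is a linear combination of functionals $u\mapsto\ip{R_l^\alpha u}{h}$ with $h$ polynomial. The space $\mfk F_m$ is spanned by the forms
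\[
\ip{hR_l^\alpha u}{R_{l'}^\beta u'}\qquad\text{and}\qquad\ell(u)\overline{\ell'(u')},
\]
where $\ell,\ell'$ are moments and $h$ is a polynomial. If $R_l^\alpha$ and $R_{l'}^\beta$ are both leading, we call the term \textbf{leading} and require that $h$ match $\alpha+\beta$.
\end{defn}

All terms that are not leading are compact. Since $\Lambda^{-m}=(1-\Delta)\Lambda^{-m-1}$, we have $\mfk F_m\subset\mfk F_{m+1}$, and we put $\mfk F:=\bigcup_m\mfk F_m$.

For Hermitian forms, write $F\unrhd_mF'$ if $(F-F')(\mcl S_mv)=\ip{\mcl Qv}{v}$ for some $\mcl Q\in\Sigma$. This implies $F\ge F'$, because $\mcl S_m$ has dense range in $Y$. It also implies $F\unrhd_{m+1}F'$, because $\mcl S_{m+1}=\mcl S_m\mcl L$.

The \emph{symbol} $\sigma_F(s,\omega)$ of $F\in\mfk F$ is the matrix function on $\Omega\times\Sph$ whose $(l',l)$ entry is the sum of $h\,(\ii\omega)^\alpha\overline{(\ii\omega)^\beta}$ over the corresponding leading terms. This entry has parity $(-1)^{r_l+r_{l'}}$ in $\omega$, and belongs to the algebra
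\[
\mfk R:=\operatorname{span}\{h(s)\omega^\kappa\mid h\text{ matches }\kappa\},
\]
which is generated by the $s_i$, $\omega_i^2$ and $g_i\omega_i$.

For smooth $b$ with compact support in the interior of $\Omega$, define the \emph{wave packet} $u^\lambda[b]$ with components $\lambda^{-r_l}b_le^{\ii\lambda\omega\cdot s}$. As $\lambda\to\infty$, it tends weakly to zero, and $\Lambda^m(\lambda^{-2m}u^\lambda[b])-u^\lambda[b]\to0$ in $Y$. It follows that
\[
F(u^\lambda[b],u^\lambda[b'])\to\int_\Omega b'^*\sigma_F(s,\omega)\,b\,ds .
\]
Thus the symbol depends only on $F$, and is positive definite if $F$ is coercive.

\begin{lem}\label{lem:zero}
If $F\in\mfk F_m$ and $\sigma_F=0$, then $F$ can be written at level $m$ without leading terms.
\end{lem}
\begin{proof}
By density, we may take $u,u'$ with components in $W^\infty$. Fix $l,l'$ and $\kappa$. Monomials of equal degree are linearly independent on $\Sph$, so the coefficients of the leading terms with $\alpha+\beta=\kappa$ sum to zero. Any two such splittings of $\kappa$ are connected by steps that exchange a derivative $\partial_i$ of the first factor with a derivative $\partial_j$ of the second. By (IP), one step changes the term by
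\[
\int h\,(\partial_if\,\partial_jf'-\partial_jf\,\partial_if')=\int f\,(\partial_jh\,\partial_if'-\partial_ih\,\partial_jf'),
\]
where $f,f'$ are the two factors with those derivatives removed. The right-hand side is not leading. We may therefore bring all the terms to one splitting, where they cancel.
\end{proof}

\subsection{Certificates up to Finite Rank}

To control terms that are not leading, we need a Poincar\'e inequality with an arbitrarily small constant and a certificate in $\Sigma$. Let $\mathsf P_d\in\PIset_N$ be the orthogonal projection onto polynomials of degree at most $d$ in each variable.

\begin{lem}\label{lem:poincare}
For every $\epsilon>0$, there is $d$ such that, whenever $\mcl Z$ and all $\partial_i\mcl Z$ belong to $\PIset_N$,
\[
\epsilon\sum_i(\partial_i\mcl Z)^*(\partial_i\mcl Z)-\mcl Z^*(I-\mathsf P_d)\mcl Z\in\Sigma .
\]
\end{lem}

The proof is given in Appx.~\ref{appx:poincare}. Using this lemma, we obtain a sum-of-squares version of G\aa rding's inequality.

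\begin{lem}\label{lem:garding}
Let $F\in\mfk F$ be Hermitian, with $\sigma_F\succ0$ on $\Omega\times\Sph$. Then there are $m$, $\epsilon>0$ and finitely many moments $\ell_j$ of level $m$ such that $F+\sum_j|\ell_j|^2\unrhd_m\epsilon\|u\|_Y^2$.
\end{lem}
\begin{proof}
Choose $\epsilon$ such that $\sigma:=\sigma_F-2\epsilon I\succ0$. Write $\sigma$ as a Hermitian polynomial matrix in $s$, $x_i=\omega_i^2$ and $y_i=g_i\omega_i$. These variables range exactly over the set
\[
g_i\ge0,\qquad x_i\ge0,\qquad\textstyle\sum_ix_i=1,\qquad y_i^2=g_i^2x_i .
\]
The hypothesis of Thm.~\ref{thm:SH} holds, since on this set
\[
1-x_i=\textstyle\sum_{j\ne i}x_j,\qquad 1-x_i^2=(1+x_i^2)(1-x_i)+(1-x_i)^2x_i,\qquad g_i^2-y_i^2=g_i^2(1-x_i).
\]
Hence $\sigma$ is a sum of terms $\rho\,q^*q$, with $\rho\in\{1,g_i,\omega_i^2\}$ and rows $q$ over $\mfk R$.

Let $\Theta:=\operatorname{diag}((-1)^{r_l})$, so that $\sigma(s,\omega)=\Theta\sigma(s,-\omega)\Theta$. Averaging over this symmetry, we may assume that each row satisfies $q(s,-\omega)\Theta=\pm q(s,\omega)$. If $\rho=\omega_i^2$, absorb $\omega_i$ into $q$. If the sign is then negative, use $q^*q=\sum_j(\omega_jq)^*(\omega_jq)$. Now every weight is one of $g_0,\dots,g_N$, and every row is a monomial $\omega^\kappa$ times a row over $\mfk R$, with $l$th entry of parity $(-1)^{r_l}$.

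Multiplying monomials by powers of $|\omega|^2=1$, we can write this entry as $\sum_{|\alpha|=2m+r_l}q_{l\alpha}(s)(\ii\omega)^\alpha$. Here $m$ is large and common to all rows, and $q_{l\alpha}$ matches $\alpha+\kappa$. Then $q_{l\alpha}\overline{q_{l'\beta}}$ matches $\alpha+\beta$. Therefore
\[
F_0(u):=\sum_{(\rho,q)}\int_\Omega\rho\,\Bigl|\sum_{l,\alpha}q_{l\alpha}R_l^\alpha u\Bigr|^2
\]
belongs to $\mfk F_m$, has symbol $\sigma$, and satisfies $F_0\unrhd_m0$. By Lem.~\ref{lem:zero}, $F_1:=F-2\epsilon\|u\|_Y^2-F_0$ can be written without leading terms.

It remains to show that $F_1+\epsilon\|u\|_Y^2+\sum_j|\ell_j|^2\unrhd_m0$ for suitable moments. Products of moments are handled by Young's inequality. Every other term can be written as $2\re\ip{Ru}{hR'u}$ with $R$ not leading, and
\[
2\re\ip{Ru}{hR'u}\unrhd_m-t\|hR'u\|^2-t^{-1}\|\mathsf P_dRu\|^2-t^{-1}\|(I-\mathsf P_d)Ru\|^2 .
\]
By Thm.~\ref{thm:SH} and~\eqref{eq:norm}, the first term on the right is dominated by an arbitrarily small multiple of $\|u\|_Y^2$ when $t$ is small. By Lem.~\ref{lem:poincare} and~\eqref{eq:norm}, so is the last term when $d$ is then taken large. The middle term is a finite sum of squared moments.
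\end{proof}

\begin{cor}\label{cor:ess}
The distance from $F\in\mfk F$ to the compact forms is at most $2\sup\|\sigma_F\|$.
\end{cor}
\begin{proof}
Suppose $F$ is Hermitian and $t>\sup\|\sigma_F\|$. By Lem.~\ref{lem:garding}, both $t\|u\|_Y^2\pm F$ are nonnegative up to finite rank. So the essential spectrum of $F$ lies in $[-t,t]$. In general, split $F$ into Hermitian and skew-Hermitian parts.
\end{proof}

\subsection{Removing the Finite-Rank Terms}

Lem.~\ref{lem:garding} uses only the symbol. To use coercivity of the form itself, we first show that certificates detect the true norm of a moment. Let $Y_m:=\{\mcl S_mv\mid v\text{ polynomial}\}$, a dense subspace of $Y$.

\begin{lem}\label{lem:moment}
If $\ell$ is a moment of level $m$ and $t>\|\ell\|$, then $t^2\|u\|_Y^2\unrhd_m|\ell(u)|^2$.
\end{lem}
\begin{proof}
Let $\|\ell\|_\Sigma$ be the infimum of the $t>0$ for which the conclusion holds. By Young's inequality this is a seminorm, and it dominates $\|\ell\|$. By Cauchy--Schwarz and~\eqref{eq:norm}, we have
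\[
\|\ip{R_l^\alpha\,\cdot}{h}\|_\Sigma\le\|h\|,\qquad
\|\ip{\cdot}{e}_Y\|_\Sigma=\|e\|_Y\quad\text{for }e\in Y_m .
\]
It therefore suffices to show that the moments $\ip{\cdot}{e}_Y$ are dense for $\|\cdot\|_\Sigma$.

Consider $\ip{R_l^\alpha u}{h}$. After a change of $h$ that is small in $L_2$, we may assume that $(g_1\cdots g_N)^{|\alpha|}$ divides $h$. Integration by parts then gives $\ip{R_l^0u}{h'}$ for a polynomial $h'$. Let $e$ have $l$th component $\mcl S_m\mcl T^mv$, with $v$ polynomial, and all other components zero. Then
\[
\ip ue_Y=\ip{R_l^0u}{\Lambda^{2m+r_l}\mcl T^{2m+1}v}.
\]
The PI operator on the right has dense range, so its values on polynomials approximate $h'$ in $L_2$.
\end{proof}

\begin{thm}[Positivstellensatz]\label{thm:psatz}
A Hermitian form $F\in\mfk F$ is coercive if and only if $F\unrhd_m\epsilon\|u\|_Y^2$ for some $m$ and $\epsilon>0$.
\end{thm}
\begin{proof}
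Sufficiency is clear. If $F$ is coercive, then Lem.~\ref{lem:garding} applies, and we remove the moments one at a time. Since $F$ remains coercive when squared moments are added, it suffices to treat the case $F+|\ell|^2\unrhd_m\epsilon\|u\|_Y^2$, with $F\in\mfk F_m$ and $\ell\ne0$.

Let $e_0$ minimize $F$ on $\{\ell=1\}$, and put $c:=F(e_0)>0$. Then $F(u,e_0)=c\,\ell(u)$. Choose $e\in Y_m$ close to $e_0$, with $\ell(e)=1$. Then $F(e)\ge c$, and $\ell':=F(\cdot,e)-c\,\ell$ is a moment of level $m$. We take $e$ so close to $e_0$ that $\|\ell'\|^2<c\epsilon/4$.

Put $u_0:=u-\ell(u)e$, so that $\ell(u_0)=0$. For $u=\mcl S_mv$, the substitution $u\mapsto u_0$ is a PI operator on $v$, and hence preserves $\unrhd_m$. Using the assumed certificate, Young's inequality and Lem.~\ref{lem:moment},
\begin{align*}
F(u)&=F(u_0)+2\re\bigl(\overline{\ell(u)}\,\ell'(u_0)\bigr)+F(e)|\ell(u)|^2\\
&\unrhd_m\epsilon\|u_0\|_Y^2-\tfrac2c|\ell'(u_0)|^2+\tfrac c2|\ell(u)|^2
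\ \unrhd_m\ \tfrac\epsilon2\|u_0\|_Y^2+\tfrac c2|\ell(u)|^2 .
\end{align*}
Finally, $2\|u_0\|_Y^2+2\|e\|_Y^2|\ell(u)|^2\unrhd_m\|u\|_Y^2$.
\end{proof}

Thm.~\ref{thm:psatz} removes the second source of conservatism described in the introduction. We now turn to the first.

\section{A Converse Lyapunov Theorem}\label{sec:converse}

In this section, $Y=X$. The Lyapunov equation cannot simply be solved and its solution approximated in norm, because the generator is unbounded. Instead, we show that the Lyapunov map has dense range on a subspace of $\mfk F$. Define the possibly unbounded forms
\[
\delta V(u,u'):=V(\sH_0u,u')+V(u,\sH_0u'),\qquad
\delta_\sB V:=\delta V+V(\iota\sB\,\cdot,\cdot)+V(\cdot,\iota\sB\,\cdot).
\]
Let $\mfk C$ be the space of all $V\in\mfk F$ for which $\delta V$ extends to an element of $\mfk F$. It suffices to check this on states with components in $W^\infty$, which form a core of $\sH_0$. Let $\overline{\mfk F}$ be the norm closure of $\mfk F$.

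\subsection{The Conservative System}

\begin{lem}\label{lem:dense}
For $\mu>0$, the closure $\mfk G$ of $(\mu-\delta)\mfk C$ equals $\overline{\mfk F}$. It contains all compact forms.
\end{lem}
\begin{proof}
\emph{Compact forms.} For $e,e'\in Y_0$, the form $V=\ip ue_X\overline{\ip{u'}{e'}_X}$ lies in $\mfk C$, since $\sH_0e$ and $\sH_0e'$ are polynomial elements of $X$. Every eigenvector of $\sH_0$ is a limit of elements of $Y_0$ in the graph norm. For eigenvectors $e,e'$, we have $(\mu-\delta)V=(\mu+\ii\theta)V$ with $\theta$ real. The eigenvectors form an orthonormal basis, so $\mfk G$ contains all compact forms. Below, $\equiv$ denotes equality up to terms of $\mfk F$ that are not leading.

\emph{Generators.} We may treat separately the forms that pair the $l$th equation, in $u$, with the $l'$th equation, in $u'$. Their symbols are $2\times2$ matrices. Put $c:=c_l$ and $c':=c_{l'}$. For $|\alpha|=|\beta|=2m$ and $\kappa:=\alpha+\beta$, let
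\[
(f_1,f_2):=D^\alpha\Lambda^{-m}(u_{1,l},u_{2,l}),\qquad
(f_1',f_2'):=\overline{D^\beta\Lambda^{-m}(u'_{1,l'},u'_{2,l'})} .
\]
Along $\sH_0$, we have $\dot f_1=cf_2$ and $\dot f_2=c(\Delta-1)f_1$, and likewise for $f'$ with $c'$. Define
\begin{align*}
E_1[h]&:=\int h\,\nabla f_1\cdot\nabla f_1',&E_2[h]&:=\int hf_2f_2',&&h\text{ matching }\kappa,\\
M_1^i[h]&:=\int h\,\partial_if_1\,f_2',&M_2^i[h]&:=\int hf_2\,\partial_if_1',&&h\text{ matching }\kappa+\ee_i .
\end{align*}
As $m,\alpha,\beta,i$ and $h$ vary, the symbols of these forms span all the $2\times2$ symbols. By Lem.~\ref{lem:zero}, it suffices to show that these forms lie in $\mfk G$.

Let $\tilde f_2:=D^\alpha\Lambda^{-m-1}u_{2,l}$. Using (IP), and Lem.~\ref{lem:zero} for the last identity, we find
\begin{align*}
\delta\!\int hf_2f_1'&\equiv c'E_2-cE_1,&
\delta\!\int hf_1f_2'&\equiv cE_2-c'E_1,\\
\delta\!\int h\,\partial_if_1\,f_1'&\equiv c'M_1^i-cM_2^i,&
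\delta\!\int h\,\partial_i\tilde f_2\,f_2'&\equiv c'M_2^i-cM_1^i .
\end{align*}
The four forms being differentiated are compact, so the right-hand sides lie in $\mfk G$. If $c\ne c'$, they span the generators, and we are done.

\emph{Equal speeds.} If $c=c'$, we have obtained $E_1-E_2\in\mfk G$ and $M_1^i-M_2^i\in\mfk G$. Put $E:=E_1+E_2$ and $M^i:=M_1^i+M_2^i$. With $\zeta:=(1,-\ii)^T$, define the scalar symbol $p_F:=\frac12\zeta^*\sigma_F\zeta\in\mfk R$. It vanishes on the two differences, and
\[
p_{E[h]}=h\omega^\kappa,\qquad p_{M^i[h]}=-h\omega^{\kappa+\ee_i}.
\]
Modulo $\mfk G$, any $F$ equals a combination of the $E$ and $M^i$ with the same scalar symbol. The entries of the symbol of this combination are, up to unimodular factors, the even and odd parts of $p_F$. By Cor.~\ref{cor:ess},
\begin{equation}\label{eq:dist}
\operatorname{dist}(F,\mfk G)\le4\sup|p_F| .
\end{equation}

Say that $h$ \emph{smoothly matches} $\kappa$ if $h$ matches $\kappa$ and $\partial_jh$ matches $\kappa+\ee_j$ for all $j$. If $h$ smoothly matches $\kappa$ in the first line below, and $\kappa+\ee_i$ in the second, then (IP) gives
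\begin{align*}
\delta E[h]&\equiv-c\sum_jM^j[\partial_jh],\\
\delta M^i[h]&\equiv-c\int\Bigl(\partial_ih\,(f_2f_2'-\nabla f_1\cdot\nabla f_1')+\sum_j\partial_jh\,(\partial_if_1\,\partial_jf_1'+\partial_jf_1\,\partial_if_1')\Bigr).
\end{align*}
Thus both forms lie in $\mfk C$, and for both we read off $p_{\delta V}=c\,\omega\cdot\nabla_sp_V$. Let $\mfk R^1$ be the span of all $h\omega^\kappa$ with $h$ smoothly matching $\kappa$. By~\eqref{eq:dist}, it remains to prove that $(\mu-c\,\omega\cdot\nabla_s)\mfk R^1$ is uniformly dense in $\mfk R$.

\emph{Transport.} Every element of $\mfk R$ extends to a continuous function on $\prod_i(\R/2L_i\mathbb Z)\times\Sph$ that is invariant under each reflection $(s_i,\omega_i)\mapsto(-s_i,-\omega_i)$. On $r(\omega)e^{\ii\xi\cdot s}$, the operator $\mu-c\,\omega\cdot\nabla_s$ acts as multiplication by $\mu-\ii c\,\omega\cdot\xi$, which never vanishes. By the Stone--Weierstrass theorem, it maps the span of the $\omega^\kappa e^{\ii\xi\cdot s}$ onto a dense space of continuous functions.

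This operator commutes with the reflections, so for invariant targets we may average over them. This leaves combinations of $\omega^\kappa\prod_i\tau_i(s_i)$, where $\tau_i$ is a sine for odd $\kappa_i$ and a cosine for even $\kappa_i$, with frequency in $(\pi/L_i)\mathbb Z$. Such a sine is a $C^1$ limit on $[0,L_i]$ of polynomials that vanish at both ends. Such a cosine is a $C^1$ limit of polynomials whose derivative vanishes at both ends. Products of these polynomials smoothly match $\kappa$, which completes the proof.
\end{proof}

\subsection{Lower-Order Terms}

We call $\sB$ \emph{tangential} if $B_i$ vanishes on the $i$-faces for $1\le i\le N$. This places no restriction on the damping $B_0$ or the potential $B_{N+1}$. In this subsection, the $B_j$ need only be continuous.

\begin{lem}\label{lem:module}
If $\sB$ is tangential and $F\in\mfk F$, then $F(\iota\sB\,\cdot,\cdot)$ and $F(\cdot,\iota\sB\,\cdot)$ belong to $\overline{\mfk F}$.
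\end{lem}
\begin{proof}
By uniform approximation, assume that the $B_j$ are polynomial. By symmetry, consider only the first form. Up to compact forms, it is a sum of terms
\[
\ip{h'D^\alpha\Lambda^{-m}(hD^\kappa w)}{R_{l'}^\beta u'},\qquad|\alpha|=2m,
\]
where $h'$ matches $\alpha+\beta$ and $h$ matches $\kappa$. Here either $w$ is a component of $u_2$ and $\kappa=0$, or $w$ is a component of $u_1$ and $\kappa=\ee_i$.

Extend $w$ by reflection to the torus $\prod_j(\R/4L_j\mathbb Z)$. Extend $h$ oddly across the $i$-faces if $\kappa=\ee_i$, and evenly across all other faces. The extension of $h$ is continuous, and $hD^\kappa w$ has the same reflection symmetries as $w$. On the torus, $D^\alpha\Lambda^{-m}$ is the Fourier multiplier $\chi(\xi)=(\ii\xi)^\alpha(1+|\xi|^2)^{-m}$. Since $\chi(\xi+\xi')-\chi(\xi)\to0$ as $|\xi|\to\infty$ for each fixed $\xi'$, its commutator with a trigonometric polynomial is compact. By approximation, so is its commutator with $h$.

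The term thus differs by a compact form from $\ip{hh'D^{\alpha+\kappa}\Lambda^{-m}w}{R_{l'}^\beta u'}$. This belongs to $\mfk F$, because $hh'$ matches $\alpha+\kappa+\beta$.
\end{proof}

We can now pass from the conservative system to the full one by the method of continuity.

\begin{thm}[Converse Lyapunov theorem]\label{thm:converse}
Let $\sB$ be tangential and $k<k_\star$. For every Hermitian $Q\in\mfk F$ and $\epsilon>0$, there is a Hermitian $V\in\mfk C$ with $\|\delta_\sB V+2kV+Q\|\le\epsilon$. Moreover,
\begin{equation}\label{eq:gramian}
V(u,u')=-\int_0^\infty e^{2kt}(\delta_\sB V+2kV)(S(t)u,S(t)u')\,dt .
\end{equation}
\end{thm}
\begin{proof}
Let $S^\tau$ be the group generated by $\sH_0+\tau\iota\sB$, and put $T_{\mu,\tau}:=\mu-\delta_{\tau\sB}$. By Lem.~\ref{lem:module}, $T_{\mu,\tau}$ maps $\mfk C$ into $\overline{\mfk F}$. Suppose that $\int_0^\infty e^{-\mu t}\|S^\tau(t)\|^2dt\le K$. For $V\in\mfk C$, differentiating along classical solutions and using density gives
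\[
V(u,u')=\int_0^\infty e^{-\mu t}(T_{\mu,\tau}V)(S^\tau(t)u,S^\tau(t)u')\,dt .
\]
This proves~\eqref{eq:gramian}, and shows that $\|V\|\le K\|T_{\mu,\tau}V\|$.

Let $\mu_0:=2\|\sB\|+1$, and follow the two segments from $(\mu_0,0)$ to $(\mu_0,1)$ and on to $(-2k,1)$. One constant $K$ is valid along the whole path. If $T=T_{\mu,\tau}$ has dense range, then $T^{-1}$ extends to an operator on $\overline{\mfk F}$ of norm at most $K$. For a nearby $T'=T_{\mu',\tau'}$,
\[
\|T'T^{-1}-I\|\le K\bigl(|\mu-\mu'|+2\|\sB\|\,|\tau-\tau'|\bigr).
\]
When this is less than one, $T'T^{-1}$ extends to an invertible operator on $\overline{\mfk F}$, and so $T'$ has dense range too. The range is dense at $(\mu_0,0)$ by Lem.~\ref{lem:dense}. After finitely many steps, it is dense at $(-2k,1)$. Choose $V$ with $\|T_{-2k,1}V-Q\|\le\epsilon$ and take its Hermitian part.
\end{proof}

Taking $Q=2\|u\|_X^2$ and $\epsilon=1$, every exponentially stable system with continuous damping has a strict Lyapunov functional described by finitely many polynomials. This gives an answer on boxes to a weak form of the question in~\cite{coron}: the shape of the functional is explicit, but its coefficients are not given in closed form.

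\section{Exactness of the SDP Hierarchy}\label{sec:exact}

It remains to treat first-order terms that are not tangential. We will cut them off in a thin layer along the boundary. The error is not small in norm, but it is small on average along solutions, by the following lemma. Its proof is given in Appx.~\ref{appx:layer}.

\begin{lem}\label{lem:layer}
There is a constant $K_0$ such that, for all $i$, all bounded functions $\rho(s_i)$ and all $u\in X$,
\[
\int_0^1\|\rho\,\partial_i(e^{t\sH_0}u)_1\|^2dt\le K_0\|\rho\|_{L_2[0,L_i]}^2\|u\|_X^2 .
\]
\end{lem}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
\emph{Sufficiency.} Define $V(\mcl S_mv,\mcl S_mv'):=\ip{\mcl Pv}{v'}$. Since $\ip{\mcl E_mv}{v}=\|\mcl S_mv\|_X^2$, the first two constraints show that $V$ extends to $X$, with $\|u\|_X^2\le V(u)\le\gamma\|u\|_X^2$. For $u=\mcl S_m\mcl Ty$ and $f=\mcl S_m\mcl Tz$, the quadratic form of the third operator at $(y,z)$ is
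\begin{equation}\label{eq:F}
F(u,f):=\gamma\|f-\sB u\|^2-2\re V(\sH_0u+\iota f,u)-2kV(u).
\end{equation}
Such pairs $(u,f)$ include all finite combinations of the $e_\xi$. By density, $F\ge0$ for all $u$ in the domain of $\sH_0$ and all $f\in L_2^n$. Taking $f=\sB u$ gives $\dot V\le-2kV$ along classical solutions, and the first statement follows.

\emph{Necessity, Step 1: a tangential approximation.} Let $k<k'<k_\star$. For an integer $q\ge1$, define
\[
\rho_i:=(2s_i/L_i-1)^{2q},\qquad
\sB_q:=\sB-\sum_i\rho_iB_i\partial_i,\qquad
Q_q(u):=\beta\sum_i\|\rho_i\partial_iu_1\|^2,
\]
where $\partial_i$ acts on $u_1$ and $\beta>\sup_\Omega\|[B_1\ \cdots\ B_N]\|^2$. Then $\sB_q$ is tangential, $Q_q\in\mfk F$, and $\|\sB_q\|\le b$ for some $b$ independent of $q$. By Thm.~\ref{thm:SH},
\begin{equation}\label{eq:Qq}
Q_q(u)\unrhd_0\|(\sB-\sB_q)u\|^2 .
\end{equation}

Let $S_q$ be the group generated by $\sH_0+\iota\sB_q$. We have $\int_0^{L_i}\rho_i^2=L_i/(4q+1)$. Lem.~\ref{lem:layer}, Duhamel's formula relative to $e^{t\sH_0}$ and Minkowski's inequality therefore give
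\begin{equation}\label{eq:avg}
\int_0^1Q_q(S_q(t)u)\,dt\le K_1q^{-1}\|u\|_X^2,
\end{equation}
with $K_1$ independent of $q$. Since $S(t)-S_q(t)=\int_0^tS(t-r)\iota(\sB-\sB_q)S_q(r)\,dr$, it follows from~\eqref{eq:Qq} and~\eqref{eq:avg} that $\|S(t)-S_q(t)\|\to0$ for each $t$.

Choose $t_0$ with $\|S(t_0)\|<e^{-k't_0}$. The same bound holds for $S_q$ when $q$ is large. Hence $\|S_q(t)\|\le K_2e^{-k't}$ for all large $q$, with $K_2$ independent of $q$. Summing~\eqref{eq:avg} over unit time intervals, we obtain a constant $K$ and numbers $\eta_q\to0$ such that
\[
\int_0^\infty e^{2kt}\|S_q(t)\|^2dt\le K,\qquad
\int_0^\infty e^{2kt}Q_q(S_q(t)u)\,dt\le\eta_q\|u\|_X^2 .
\]

\emph{Step 2: the functional.} Put $\theta:=(4K+1)^2+1$, and fix a large $q$ with $2\theta\eta_q\le1$. Apply Thm.~\ref{thm:converse} to $\sB_q$, with $Q=3\|u\|_X^2+2\theta Q_q$ and $\epsilon=1$. This yields a Hermitian $V\in\mfk C$ with
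\[
2\|u\|_X^2+2\theta Q_q\le-(\delta_{\sB_q}V+2kV)\le4\|u\|_X^2+2\theta Q_q .
\]
By~\eqref{eq:gramian}, $\|V\|\le4K+1$. Since $\|S_q(t)u\|_X\ge e^{-bt}\|u\|_X$, the same formula shows that $V$ is coercive.

\emph{Step 3: the certificate.} On $X\times L_2^n$, consider
\[
F'(u,f):=\theta\|f-\sB_qu\|^2-2\theta Q_q(u)-\delta V(u)-2\re V(\iota f,u)-2kV(u).
\]
This form belongs to $\mfk F$, because $\sB_q$ is tangential and $V\in\mfk C$. With $e:=f-\sB_qu$,
\[
F'\ge\theta\|e\|^2+2\|u\|_X^2-2\|V\|\,\|u\|_X\|e\|\ge\|u\|_X^2+\|e\|^2 .
\]
Thus $F'$ is coercive, and $F'\unrhd_m0$ for all large $m$ by Thm.~\ref{thm:psatz}. By Young's inequality and~\eqref{eq:Qq},
\[
2\theta\|f-\sB u\|^2\unrhd_m\theta\|f-\sB_qu\|^2-2\theta Q_q(u).
\]
Adding these two certificates and substituting $v=\mcl T(y,z)$ gives the third constraint of $\LPI(m,k)$. Here $\gamma=2\theta$, and $\mcl P\in\PIset_N$ is defined by $\ip{\mcl Pv}{v}=V(\mcl S_mv)$.

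This constraint is preserved when $(\mcl P,\gamma)$ is multiplied by a positive number, and when $\gamma$ is increased. We may therefore arrange that $V-\|u\|_X^2$ and $\gamma\|u\|_X^2-V$ are coercive. Thm.~\ref{thm:psatz} then gives the first two constraints for all large $m$. Finally, the data are real, and the real part of $\mcl Z^*g_i\mcl Z$ is a sum of two such terms with real $\mcl Z$. Taking real parts gives a real solution.
\end{proof}

For rational data and rational $k$, the feasibility of each SDP is decidable. Thm.~\ref{thm:main} therefore gives an algorithm that halts exactly on the exponentially stable systems of the form~\eqref{eq:PDE}.

\section{Examples: Necessity of the Denominator}\label{sec:examples}

We now prove Thm.~\ref{thm:negative}. Throughout this section, $N=2$, $n=1$, $(r_1,r_2)=(1,0)$ and $\zeta=(1,-\ii)^T$.

Odd reflection turns~\eqref{eq:damped} into a damped wave equation on the torus $(\R/2\mathbb Z)^2$ with continuous damping. For continuous $a\ge0$, the energy on the torus decays exponentially, uniformly in the initial state, if every geodesic meets $\{a>0\}$; see~\cite{rauch} and~\cite[Thm.~1]{burq}. Geodesics fold to billiard trajectories in the square, and these reverse direction at corners. Thus:
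\begin{itemize}
\item[(G)] If $a\ge0$ and no billiard trajectory stays in $\{a=0\}$, then $k_\star>0$.
\end{itemize}

We also need to know how PI operators act on wave packets. We now allow amplitudes $b^\lambda=b+O(\lambda^{-1})$ in $C^\infty$, supported in a fixed compact subset of the interior.

\begin{lem}\label{lem:packet}
To each scalar $\mcl R\in\PIset_2$ corresponds a finite sum $\varrho(s,\xi)=\sum_{\alpha_1,\alpha_2\le0}\varrho_\alpha(s)\xi^\alpha$, with polynomial $\varrho_\alpha$, that has the following property. Let $\varrho_d$ be its homogeneous part of degree $d$ in $\xi$, and suppose that all parts of higher degree vanish. Then, for $\omega_1\omega_2\ne0$,
\[
\mcl R(b^\lambda e^{\ii\lambda\omega\cdot s})=\lambda^d\bigl(\varrho_d(s,\omega)\,b\,e^{\ii\lambda\omega\cdot s}+O(\lambda^{-1})\bigr)\quad\text{in }L_2 .
\]
\end{lem}

The proof is given in Appx.~\ref{appx:packet}.

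\subsection{A Stable Equation with No PI Lyapunov Operator}

\begin{proof}[Proof of Thm.~\ref{thm:negative}, first statement]
\emph{Stability.} The zero set of $a_0$ consists of three chords, with slopes $\frac12$, $-\frac12$ and $-\frac32$. A trajectory inside it is not parallel to an axis, so it reaches both the top side and the right side. Only the third chord meets the top side, and only the first two meet the right side. Since reflections preserve the absolute value of the slope, no such trajectory exists. By (G), $k_\star>0$ for $\eta=0$. The uniform bound for small $|\eta|$ follows by bounded perturbation.

\emph{The leading part of the functional.} Suppose that~\eqref{eq:JP} holds, and put $V(u,u'):=\ip{\mcl PD^{(2,2)}u}{u'}$. On smooth states that vanish on the boundary, this possibly unbounded form is Hermitian, and
\[
V(u)\ge\epsilon^2\|u\|_{L_2}^2,\qquad2\re V(u,\sH u)\le-2kV(u).
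\]
By Lem.~\ref{lem:packet}, for $\omega_1\omega_2\ne0$,
\[
V(u^\lambda[b],u^\lambda[b'])=\lambda^d\Bigl(\int b'^*\sigma(s,\omega)\,b\,ds+O(\lambda^{-1})\Bigr).
\]
Here $\sigma_{l'l}(s,\xi)$ is a Laurent polynomial in $\xi$, homogeneous of degree $d+r_l+r_{l'}$, with all exponents at most $2$. We take $d$ to be the largest integer for which $\sigma\not\equiv0$. The lower bound on $V$ shows that such a $d$ exists, that $d\ge0$, and that $\sigma\succeq0$.

Let $\Gamma:=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Then $\sH u^\lambda[b]=\lambda u^\lambda[\Gamma b+O(\lambda^{-1})]$. The terms of order $\lambda^{d+1}$ in the derivative inequality give $\sigma\Gamma-\Gamma\sigma\preceq0$. This Hermitian matrix has zero trace, so it vanishes. Hence $\sigma_{11}=\sigma_{22}$ and $\sigma_{21}=-\sigma_{12}$ on the unit circle.

By homogeneity, $\sigma_{11}=(\xi_1^2+\xi_2^2)\sigma_{22}$. So all exponents in $\sigma_{22}$ are nonpositive. Also $\sigma_{22}\not\equiv0$, since otherwise $\sigma\succeq0$ would force $\sigma\equiv0$. As $d\ge0$, we conclude that $d=0$ and that $\sigma_{22}=p_0(s)$ is independent of $\xi$. Next, $|\sigma_{12}|\le p_0$ on the circle. Thus $\sigma_{12}$ has no negative exponents, and is linear in $\xi$. Therefore
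\[
p(s,\omega):=\tfrac12\zeta^*\sigma\zeta=p_0(s)+p_1(s)\cdot\omega\ge0,\qquad p_0\not\equiv0 .
\]

\emph{Propagation.} We claim that, along billiard trajectories $(s(t),\omega(t))$ that have interior endpoints and are not parallel to an axis,
\begin{equation}\label{eq:ray}
p(s(\tau),\omega(\tau))\le\exp\Bigl(\int_0^\tau\bigl(a(s(t))-2k\bigr)dt\Bigr)\,p(s(0),\omega(0)).
\end{equation}
By continuity of $p$ and of the flow on the torus, we may assume that the trajectory avoids the corners. We use the standard geometric optics construction. To the $j$th leg, with direction $\omega^j$, attach the wave
\[
\lambda^{-1}e^{\ii\lambda(\omega^j\cdot s+\theta_j-t)}\sum_{r=0}^4\lambda^{-r}b_{j,r},\qquad
(2\partial_t+2\omega^j\cdot\nabla+a)b_{j,r}=-\ii(\partial_t^2-\Delta+a\partial_t)b_{j,r-1},
\]
where $b_{j,-1}:=0$. The first wave starts with an amplitude supported in a small ball about $s(0)$. Each later wave equals minus the previous one on the line containing the reflecting side, which fixes its phase $\theta_j$ and its amplitudes. Each wave is supported in a thin tube about a straight line, and this line meets the square only along its own chord.

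For $0\le t\le\tau$, the sum $\phi^\lambda$ of these waves is therefore smooth, vanishes on the boundary, and solves~\eqref{eq:damped} up to an error $O(\lambda^{-5})$. The state $u=(\phi^\lambda,\phi^\lambda_t)$ satisfies $\|D^{(2,2)}u\|=O(\lambda^4)$. Hence $\frac d{dt}V(u)\le-2kV(u)+O(\lambda^{-1})$. At times $0$ and $\tau$, the state is a single wave packet, with amplitude $\zeta b_{j,0}+O(\lambda^{-1})$ up to a constant phase. Along each ray, $|b_{j,0}|^2$ is multiplied by $\exp(-\int a)$. Letting $\lambda\to\infty$, and then shrinking the ball, proves~\eqref{eq:ray}.

\emph{The junction.} Let $s_0:=(\frac12,\frac14)$, and let $\omega^1,\omega^2,\omega^3$ be the unit vectors from $s_0$ towards $(0,0)$, $(1,0)$ and $(0,1)$. Since $s_0$ lies inside the triangle with these vertices, $\sum_jw_j\omega^j=0$ for some $w_j>0$ with sum one. The trajectory that leaves $s_0$ in direction $\omega^j$ reaches the corner and returns to $s_0$ with direction $-\omega^j$. Along it, $a=\eta$.

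Suppose that $k>\eta/2$. Then~\eqref{eq:ray} gives $p(s_0,-\omega^j)\le\vartheta\,p(s_0,\omega^j)$ for all $j$, with some $\vartheta<1$. Averaging with the weights $w_j$ yields $p_0(s_0)\le\vartheta p_0(s_0)$. So $p_0(s_0)=0$, and $p(s_0,\cdot)=0$ because $p\ge0$. By~\eqref{eq:ray}, $p$ then vanishes along a trajectory from $s_0$ whose direction $\omega$ has irrational slope. This trajectory is dense in the torus. Hence $p(\cdot,\omega)=p(\cdot,-\omega)=0$, which contradicts $p_0\not\equiv0$.
\end{proof}

The proof shows that, at high frequency, a solution of~\eqref{eq:JP} reduces to a classical first-order multiplier, whatever its degree. Such a multiplier cannot distinguish an undamped ray from three undamped segments meeting at a junction. The denominator supplies the missing dependence on direction.

\subsection{No Fixed Level Is Exact}

A junction with more arms defeats any fixed level.

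\begin{proof}[Proof of Thm.~\ref{thm:negative}, second statement]
Let $\mfk E_m$ be the real span of the functions $\omega^\alpha$ with $-4\le\alpha_1,\alpha_2\le4m+4$, on the unit circle with the axes removed. Choose an interior point $s_0=(x_0,y_0)$ such that $1,x_0,y_0$ are rationally independent. The directions from $s_0$ to points of $\mathbb Z^2$ are dense in the circle, and all have irrational slope.

Every nonzero odd function in $\mfk E_m$ is positive at one of these directions. By compactness of the unit sphere in a finite-dimensional space, a finite nonempty set $\Xi$ of these directions has the same property. For $\omega\in\Xi$, the trajectory that leaves $s_0$ in direction $\omega$ reaches a corner after finitely many legs, and then retraces its path. Let $a$ be the product of the squared equations of the lines containing all these legs. A trajectory inside $\{a=0\}$ would have irrational slope and so be dense, which is impossible. By (G), $k_\star>0$.

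Suppose that $\LPI(m,k)$ is feasible for some $k>0$, with ``$\succeq0$''. As in Section~\ref{sec:exact}, we obtain a form $V$ on $X$ with $\|u\|_X^2\le V\le\gamma\|u\|_X^2$ and $V(S(t)u)\le e^{-2kt}V(u)$. For $v:=\lambda^{-2m}D^{(2m+2,2m+2)}u^\lambda[b]$, we have $\mcl S_mv-u^\lambda[b]\to0$ in $X$.

Apply Lem.~\ref{lem:packet} to $V(\mcl S_mv)=\ip{\mcl Pv}{v}$. The two-sided bound on $V$ forces the leading power of $\lambda$ to be zero, so that $V(u^\lambda[b])\to\int b^*\sigma b$ with $\sigma\succeq I$. The entry $\sigma_{l'l}$ is $(\omega_1\omega_2)^{4m+4}$ times a Laurent polynomial with nonpositive exponents and degree $r_l+r_{l'}-4m-8$. Hence $p:=\frac12\zeta^*\sigma\zeta$ satisfies $p\ge1$ and $p(s_0,\cdot)\in\mfk E_m$.

The approximate solutions constructed above differ from exact ones by $o(1)$ in $X$, so~\eqref{eq:ray} holds again. It gives $p(s_0,-\omega)-p(s_0,\omega)<0$ for every $\omega\in\Xi$. The left-hand side is then a nonzero odd element of $\mfk E_m$ that is not positive anywhere on $\Xi$, a contradiction.
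\end{proof}

\section{Conclusion}

We have shown that the multivariate PIE stability test is not necessary for stability, already for a scalar damped wave equation on a square. We then introduced a hierarchy of LPIs whose Lyapunov operator has a power of one fixed PI operator as denominator. For coupled wave systems on a hyper-rectangle of any dimension, this hierarchy recovers the exact decay rate in the energy norm, and no single level does so.

The results are limited to constant wave speeds and reflecting boundary conditions. Variable speeds, boundary damping and curved domains remain open. We have not bounded the level or the degree needed for a given accuracy, and we report no numerical experiments.

\appendix

\section{A Sum-of-Squares Poincar\'e Inequality}\label{appx:poincare}

\begin{proof}[Proof of Lem.~\ref{lem:poincare}]
We first work in one variable, rescaled to $[0,1]$. For $j\ge0$, integration by parts gives the Hardy identity
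\[
\tfrac4{(2j+1)^2}\|(1-s)^{j+1}v\|^2-\|(1-s)^jJv\|^2
=\bigl\|\tfrac2{2j+1}(1-s)^{j+1}v-(1-s)^jJv\bigr\|^2 .
\]
Chain these identities for $j=0,\dots,q-1$, and use $2-(1-s)^{2q}\in\Sigma$. This gives $2(2^q/q!)^2I-J^{*q}J^q\in\Sigma$. Hence $\epsilon^qI-J^{*q}J^q\in\Sigma$ when $q$ is a sufficiently large power of two.

Let $\mfk I\subset\PIset_1$ be the ideal of integral operators whose kernel is a single polynomial on the whole square. Since $J+J^*\in\mfk I$, the operator $\mcl Y:=\epsilon^{-1}JJ^*$ satisfies $\mcl Y^q-\epsilon^{-q}J^{*q}J^q\in\mfk I$. Thus $I-\mcl Y^q\in\Sigma+\mfk I$. Applying
\[
2(I-\mcl Y^j)=(I-\mcl Y^j)^2+(I-\mcl Y^{2j})
\]
for $j=q/2,q/4,\dots,1$, we find $\epsilon I-JJ^*+\mcl K\in\Sigma$ for some $\mcl K\in\mfk I$.

For all large $d$, $(I-\mathsf P_d)\mcl K=0$. Multiply on both sides by $I-\mathsf P_d$ and add $\epsilon\mathsf P_d$. With $\mcl U:=(I-\mathsf P_d)J$, this gives $\epsilon I-\mcl U\mcl U^*\in\Sigma$. Then also
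\[
\epsilon(\epsilon I-\mcl U^*\mcl U)=(\epsilon I-\mcl U^*\mcl U)^2+\mcl U^*(\epsilon I-\mcl U\mcl U^*)\mcl U\in\Sigma .
\]

In $N$ variables, let $\mathsf P^i$ and $\mcl U_i$ be these operators acting on $s_i$, for a common large $d$. Since $f-J_i\partial_if$ is independent of $s_i$, we have $(I-\mathsf P^i)f=\mcl U_i\partial_if$. Hence
\[
\epsilon(\partial_i\mcl Z)^*(\partial_i\mcl Z)-\mcl Z^*(I-\mathsf P^i)\mcl Z\in\Sigma .
\]
Sum over $i$, and note that $\sum_i(I-\mathsf P^i)-(I-\mathsf P_d)=\sum_i(I-\mathsf P^1\cdots\mathsf P^{i-1})(I-\mathsf P^i)$ is a sum of orthogonal projections.
\end{proof}

\section{Normal Derivatives in a Thin Layer}\label{appx:layer}

We use the following inequality of Montgomery and Vaughan~\cite{mv}. For distinct real numbers $\theta_j$, with gaps $\delta_j:=\min_{j'\ne j}|\theta_j-\theta_{j'}|$,
\[
\int_0^1\Bigl|\sum_jz_je^{\ii\theta_jt}\Bigr|^2dt\le\sum_j|z_j|^2(1+3\pi/\delta_j).
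\]

\begin{proof}[Proof of Lem.~\ref{lem:layer}]
By density, assume that $u$ is a finite combination of the $e_\xi$. A component of $(e^{t\sH_0}u)_1$ with speed $c$ is the sum of two series
\[
\sum_\xi\lambda_\xi^{-1}z_\xi^\pm e^{\pm\ii c\lambda_\xi t}e_\xi,\qquad\sum_\xi|z_\xi^\pm|^2\le\|u\|_X^2 .
\]
It suffices to treat each series separately. Apply $\partial_i$, fix $s_i$, and integrate the squared modulus over the other variables. By orthogonality, we may then fix the frequencies $\xi_j$ for $j\ne i$.

The remaining frequency $\xi_i$ runs through an arithmetic progression with step $h:=\pi/L_i$. The derivative of the corresponding univariate eigenfunction is bounded by $\sqrt{2/L_i}\,\xi_i$, so a term with $\xi_i=0$ does not contribute. For neighbors $\xi,\xi'$ in the progression,
\[
|\lambda_\xi-\lambda_{\xi'}|=\frac{h(\xi_i+\xi_i')}{\lambda_\xi+\lambda_{\xi'}}\ge\frac{h}{2+h}\,\frac{\xi_i}{\lambda_\xi}.
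\]
The time integral is therefore at most a constant times
\[
\sum_{\xi_i>0}|z_\xi^\pm|^2\,\frac{\xi_i^2}{\lambda_\xi^2}\Bigl(1+\frac{\lambda_\xi}{\xi_i}\Bigr)\le2\sum_{\xi_i}|z_\xi^\pm|^2,
\]
uniformly in $s_i$. Sum over the other frequencies, multiply by $|\rho(s_i)|^2$, and integrate over $s_i$.
\end{proof}

\section{PI Operators on Wave Packets}\label{appx:packet}

\begin{proof}[Proof of Lem.~\ref{lem:packet}]
The integral part of a univariate PI operator with kernels $R_1$ and $R_2$ is $\int_0^1R_2v+\int_0^s(R_1-R_2)v$. Expand $R_1-R_2$ in powers of $s-\theta$. This shows that the operator is a finite sum of terms $h(s)J^j$, with $j\ge0$, plus an element of the ideal $\mfk I$ of Appx.~\ref{appx:poincare}. Therefore
\[
\mcl R=\sum_{j_1,j_2\ge0}h_{j_1j_2}(s)J_1^{j_1}J_2^{j_2}+\mcl R',
\]
where the sum is finite and every term of $\mcl R'$ has a factor in $\mfk I$.

Since $\omega_1\omega_2\ne0$ and $b^\lambda$ has compact support in the interior, repeated integration by parts shows that $\mcl R'$ contributes $O(\lambda^{-r})$ for every $r$. In the same way,
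\[
J_1^{j_1}J_2^{j_2}(b^\lambda e^{\ii\lambda\omega\cdot s})=(\ii\lambda\omega_1)^{-j_1}(\ii\lambda\omega_2)^{-j_2}\bigl(b\,e^{\ii\lambda\omega\cdot s}+O(\lambda^{-1})\bigr).
\]
The lemma follows with $\varrho:=\sum h_{j_1j_2}(s)(\ii\xi_1)^{-j_1}(\ii\xi_2)^{-j_2}$.
\end{proof}

\end{document}
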